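\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\scrP}{\mathscr{P}}
\newcommand{\Phat}{\hat{\mathscr{P}}}
\newcommand{\scrM}{\mathscr{M}}
\newcommand{\V}{\mathscr{V}(\Sigma)}
\newcommand{\theory}{(\Sigma,\mathscr{P})}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Uniqueness of Entropy and Thermodynamic Temperature in Kelvin-Planck Theories Without the Hahn-Banach Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feinberg and Lavine proved that a Kelvin-Planck theory has an essentially unique temperature scale exactly when Carnot elements join all of its hotness levels, and that its entropy is also essentially unique exactly when, in addition, reversible elements join all of its states. Their proof of necessity uses the Hahn-Banach Theorem and the weak-star compactness of the probability measures. This article proves both theorems, for an arbitrary compact Hausdorff state space, with neither tool. The argument has two steps: take a nearest point in $\R^n$, and use it to perturb an entropy-temperature pair that is already at hand.
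\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{FL1} Feinberg and Lavine showed that the Kelvin-Planck Second Law is equivalent to the existence of a specific entropy and a thermodynamic temperature satisfying the Clausius-Duhem inequality. In \cite{FL2} they asked when these functions are unique. The central results there, Theorems 4.5 and 5.1, say that the reversible processes of the classical arguments are not merely sufficient for uniqueness \emph{but necessary}.\footnote{Numbers of results in \cite{FL2} refer to the arXiv version.} The purpose of this article is to give a simpler proof of those two theorems.

Necessity is the substantial direction. When a reversible element is missing from a theory, one must construct a second entropy-temperature pair, and the difficulty is to make its temperature \emph{positive}. In \cite{FL2} positivity is obtained by running the existence proof again. The missing element is joined to the weak-star compact set of all probability measures on the state space. The convex hull of the union is shown to be compact and to avoid the cone of processes, and the Hahn-Banach Theorem then separates the two sets.

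This construction can be dispensed with, because a uniqueness theorem comes with one positive temperature scale in its hypothesis. \emph{A small perturbation of a positive continuous function on a compact space is positive, whatever the sign of the perturbation.} It is therefore enough to separate a single point from the cone of processes, with no condition on signs. In the weak-star topology that is a problem in $\R^n$, solved by taking a nearest point.

The theorems belong to Feinberg and Lavine. They grew out of \cite{FL83,FL86}, and the recent review \cite{FL26} continues to present them as consequences of the Hahn-Banach Theorem. Separation arguments for the existence of a temperature scale were found independently by \v{S}ilhav\'y \cite{Sil}. The two devices used here are also known in other settings. Reduction to a nearest point in $\R^n$ is a standard way to separate convex sets in a weak topology. Perturbing a strictly positive functional is the usual way to show, in a finite market, that uniqueness of the martingale measure implies completeness \cite{HP}; see also \cite[\S 8]{Coe}. The contribution of this article is to show that these two devices suffice for the thermodynamical theorems.

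\subsection{The Arrangement of the Article}

Section \ref{sec:synopsis} collects the definitions. Section \ref{sec:rev} proves a criterion for reversibility and contains all of the analysis. The two uniqueness theorems are read off from it in Sections \ref{sec:temp} and \ref{sec:pair}. Section \ref{sec:pair} also corrects a statement in \cite{FL2} about sub-domains of the state space. Section \ref{sec:concl} contains concluding remarks. The existence theorem, which the uniqueness proofs do not use, is proved in the appendix. No result of \cite{FL1} or \cite{FL2} is assumed.

\section{Synopsis of the Framework}\label{sec:synopsis}

The definitions are those of \cite{FL1,FL2}. The \emph{state space} $\Sigma$ is a nonempty compact Hausdorff space. Write $\scrM(\Sigma)$ for its regular signed Borel measures, $\scrM_+(\Sigma)$ for the non-negative ones, and
\[
\V:=\{(v,w)\in\scrM(\Sigma)\times\scrM(\Sigma): v(\Sigma)=0\}.
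\]
For a process $(v,w)$, the measure $v$ is the \emph{change of condition} and $w$ is the \emph{heating measure}.

For $f,g\in C(\Sigma,\R)$ let
\begin{equation}
\ell_{f,g}(v,w):=\int_\Sigma f\,dv-\int_\Sigma g\,dw .
\end{equation}
Call these the \emph{test functionals}. They form a vector space, since $\ell_{f,g}$ is linear in $(f,g)$. The space $\V$ carries the weak-star topology, which is the coarsest one making every test functional continuous. Thus every neighborhood of $0$ contains a set
\begin{equation}\label{eq:nbhd}
\{y\in\V:|Ly|<1\},\qquad L=(\ell_1,\dots,\ell_n):\V\to\R^n,
\end{equation}
where the $\ell_i$ are test functionals and $|\cdot|$ is the Euclidean norm.

\begin{definition}
A \textbf{thermodynamical theory} $\theory$ is given by a nonempty set $\scrP\subset\V$ of \emph{processes} for which the closed cone
\[
\Phat:=\mathrm{cl}\,\{tp: t\ge0,\ p\in\scrP\}
\]
is convex. It is a \textbf{Kelvin-Planck theory} if $\Phat$ contains no $(0,\nu)$ with $\nu\in\scrM_+(\Sigma)$ and $\nu\ne0$.
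\end{definition}

\begin{definition}
Continuous functions $\eta:\Sigma\to\R$ and $T:\Sigma\to(0,\infty)$ form a \textbf{Clausius-Duhem pair} if $\ell_{\eta,1/T}\ge0$ on $\scrP$, that is, if
\[
\int_\Sigma\eta\,dv\ \ge\ \int_\Sigma\frac{dw}{T},\qquad\forall\,(v,w)\in\scrP .
\]
The function $T$ is then a \textbf{Clausius-Duhem temperature scale}.
\end{definition}

\begin{definition}
An element $x\in\V$ is \textbf{reversible} if $x$ and $-x$ both lie in $\Phat$. States $\sigma'$ and $\sigma$ are \textbf{of the same hotness} if $(0,\delta_{\sigma'}-\delta_\sigma)$ is reversible. This is an equivalence relation because $\Phat$ is a convex cone, and its classes are the \textbf{hotness levels}.

A \textbf{Carnot element} operating between levels $h'$ and $h$ is a reversible element $(0,\mu'-\mu)$ in which $\mu',\mu\in\scrM_+(\Sigma)$ are nonzero, $\supp\mu'\subset h'$ and $\supp\mu\subset h$. It operates between \emph{states} $\sigma'$ and $\sigma$ if $\mu'$ and $\mu$ are positive multiples of $\delta_{\sigma'}$ and $\delta_\sigma$.
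\end{definition}

\begin{rem}\label{rem:easy}
If $(\eta,T)$ is a Clausius-Duhem pair, then $\ell_{\eta,1/T}\ge0$ on all of $\Phat$, by linearity and continuity. Hence $\ell_{\eta,1/T}$ vanishes at every reversible element. In particular, $T$ is constant on each hotness level.
\end{rem}

\section{Reversibility and Its Reflection in Clausius-Duhem Pairs}\label{sec:rev}

Everything that follows rests on the converse of Remark \ref{rem:easy}. It carries essentially the same information as Lemma 3.10 of \cite{FL2}; the difference is in the proof.

\begin{theorem}[Criterion for Reversibility]\label{thm:rev}
Let $\theory$ be a thermodynamical theory having a Clausius-Duhem pair $(\eta^0,T^0)$. For $x\in\V$ the following are equivalent:
\begin{enumerate}[(i)]
\item $x$ is reversible.
\item $\ell_{\eta,1/T}(x)=0$ for every Clausius-Duhem pair $(\eta,T)$.
\end{enumerate}
\end{theorem}

One lemma is needed. Outside the appendix, the set $C$ in it is a single point.

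\begin{lemma}\label{lem:near}
Let $\theory$ be a thermodynamical theory, and let $C\subset\V$ be a nonempty convex set such that $0$ is not in the closure of $\Phat-C$. Then some test functional $\ell$ satisfies $\ell\ge0$ on $\Phat$ and $\ell\le-1$ on $C$.
\end{lemma}

\begin{proof}
By \eqref{eq:nbhd} there is an $L$ such that the convex set $B:=L(\Phat-C)\subset\R^n$ misses the open unit ball. Let $a$ be a point of least norm in the closure of $B$, so that $|a|\ge1$. For $b\in B$, the function $t\mapsto|a+t(b-a)|^2$ on $[0,1]$ is smallest at $t=0$. Its derivative there gives $a\cdot b\ge|a|^2\ge1$. The test functional $\ell:=\sum_i a_i\ell_i$ therefore satisfies
\[
\ell(p)\ \ge\ \ell(c)+1,\qquad\forall\,p\in\Phat,\ c\in C .
\]
Taking $p=0$ gives $\ell(c)\le-1$. Replacing $p$ by $tp$ and letting $t\to\infty$ gives $\ell(p)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rev}]
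Remark \ref{rem:easy} shows that (i) implies (ii). Assume (ii), and suppose that $x\notin\Phat$. Since $\Phat$ is closed, Lemma \ref{lem:near} applies with $C=\{x\}$. It gives $f,g\in C(\Sigma,\R)$ with $\ell_{f,g}\ge0$ on $\Phat$ and $\ell_{f,g}(x)<0$. Put
\begin{equation}\label{eq:perturb}
\eta:=\eta^0+\varepsilon f,\qquad \frac1T:=\frac1{T^0}+\varepsilon g .
\end{equation}
Because $\Sigma$ is compact, $1/T^0$ has a positive minimum and $g$ is bounded. So for small $\varepsilon>0$ this defines a positive continuous $T$. The functional
\[
\ell_{\eta,1/T}=\ell_{\eta^0,1/T^0}+\varepsilon\,\ell_{f,g}
\]
is non-negative on $\scrP$, so $(\eta,T)$ is a Clausius-Duhem pair. Its value at $x$ is $0+\varepsilon\,\ell_{f,g}(x)<0$, contrary to (ii). Hence $x\in\Phat$. Since $-x$ also satisfies (ii), $-x\in\Phat$ as well.
\end{proof}

The case $x=(0,\delta_{\sigma'}-\delta_\sigma)$ is Theorem 3.8 of \cite{FL2}.

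\begin{corollary}
In a theory having a Clausius-Duhem pair (by Theorem \ref{thm:exist}, in any Kelvin-Planck theory), two states are of the same hotness if and only if no Clausius-Duhem temperature scale distinguishes them.
\end{corollary}

\section{Uniqueness of the Temperature Scale}\label{sec:temp}

The first uniqueness theorem is Theorem 4.5 of \cite{FL2}.

\begin{theorem}[Temperature Uniqueness]\label{thm:temp}
Let $T^0$ be a Clausius-Duhem temperature scale for a thermodynamical theory $\theory$. The following are equivalent:
\begin{enumerate}[(i)]
\item The only Clausius-Duhem temperature scales are positive multiples of $T^0$.
\item $(0,q)\in\Phat$ for every $q\in\scrM(\Sigma)$ with $\int_\Sigma dq/T^0=0$.
\item Between any two hotness levels there operates a Carnot element.
\item Between any two states $\sigma'$ and $\sigma$ there operates a Carnot element $(0,c'\delta_{\sigma'}-c\,\delta_\sigma)$ with $c'/c=T^0(\sigma')/T^0(\sigma)$.
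\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). If $\int_\Sigma dq/T^0=0$, then (i) gives $\ell_{\eta,1/T}(0,q)=0$ for every Clausius-Duhem pair. Theorem \ref{thm:rev} puts $(0,q)$ in $\Phat$.

(ii) $\Rightarrow$ (iv). Apply (ii) to
\begin{equation}\label{eq:carnot}
\big(0,\ T^0(\sigma')\,\delta_{\sigma'}-T^0(\sigma)\,\delta_\sigma\big)
\end{equation}
and to its negative.

(iv) $\Rightarrow$ (iii). Choose a state in each of the two levels.

(iii) $\Rightarrow$ (i). Given $\sigma'$ and $\sigma$, let $(0,\mu'-\mu)$ be a Carnot element operating between their levels. Let $T$ be any Clausius-Duhem temperature scale. By Remark \ref{rem:easy}, $T$ equals $T(\sigma')$ on $\supp\mu'$ and $T(\sigma)$ on $\supp\mu$, and
\[
0=\int_\Sigma\frac{d(\mu'-\mu)}{T}=\frac{\mu'(\Sigma)}{T(\sigma')}-\frac{\mu(\Sigma)}{T(\sigma)} .
\]
So $T(\sigma')/T(\sigma)=\mu'(\Sigma)/\mu(\Sigma)$ does not depend on the scale $T$. As $\sigma'$ and $\sigma$ were arbitrary, $T/T^0$ is constant.
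\end{proof}

\section{Uniqueness of the Entropy-Temperature Pair}\label{sec:pair}

\subsection{Uniqueness on the Whole State Space}

The second uniqueness theorem is Theorem 5.1 of \cite{FL2}.

\begin{theorem}[Pair Uniqueness]\label{thm:pair}
Let $\theory$ be a thermodynamical theory having a Clausius-Duhem pair $(\eta^0,T^0)$. The following are equivalent:
\begin{enumerate}[(i)]
\item Every Clausius-Duhem pair has the form $(\alpha^{-1}\eta^0+\beta,\ \alpha T^0)$, with constants $\alpha>0$ and $\beta\in\R$.
\item The hyperplane
\[
H:=\Big\{(v,w)\in\V:\int_\Sigma\eta^0\,dv=\int_\Sigma\frac{dw}{T^0}\Big\}
\]
lies in $\Phat$.
\item For all $\sigma',\sigma\in\Sigma$ there is a reversible element of the form $(\delta_{\sigma'}-\delta_\sigma,q)$, and there is a Carnot element operating between the hotness levels of $\sigma'$ and $\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). Since $v(\Sigma)=0$ for $(v,w)\in\V$, every pair of the form in (i) has $\ell_{\eta,1/T}=\alpha^{-1}\ell_{\eta^0,1/T^0}$, which vanishes on $H$. Theorem \ref{thm:rev} gives $H\subset\Phat$.

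(ii) $\Rightarrow$ (iii). Since $H=-H$, all members of $H$ are reversible. Among them are \eqref{eq:carnot} and
\begin{equation}\label{eq:link}
\big(\delta_{\sigma'}-\delta_\sigma,\ \ T^0(\sigma)\,[\eta^0(\sigma')-\eta^0(\sigma)]\,\delta_\sigma\big).
\end{equation}

(iii) $\Rightarrow$ (i). Let $(\eta,T)$ be a Clausius-Duhem pair. By Theorem \ref{thm:temp}, $T=\alpha T^0$ for some $\alpha>0$. Remark \ref{rem:easy}, applied to both pairs at the reversible element $(\delta_{\sigma'}-\delta_\sigma,q)$, gives
\[
\eta(\sigma')-\eta(\sigma)=\frac1\alpha\int_\Sigma\frac{dq}{T^0}=\frac1\alpha\,[\eta^0(\sigma')-\eta^0(\sigma)] .
\]
Hence $\eta-\alpha^{-1}\eta^0$ is constant.
\end{proof}

\subsection{Uniqueness on a Sub-domain}

The criterion applies equally to a subset $\Sigma_0\subset\Sigma$. Here it shows that Theorem 5.7 of \cite{FL2} needs a small amendment.

\begin{theorem}\label{thm:sub}
Let $(\eta^0,T^0)$ be a Clausius-Duhem pair for $\theory$. Suppose that every Clausius-Duhem temperature scale agrees on $\Sigma_0$ with a positive multiple of $T^0$. The following are equivalent:
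\begin{enumerate}[(i)]
\item If $(\eta,T)$ is a Clausius-Duhem pair with $T=T^0$ on $\Sigma_0$, then $\eta-\eta^0$ is constant on $\Sigma_0$.
\item For all distinct $\sigma',\sigma\in\Sigma_0$ there is a reversible element $(\delta_{\sigma'}-\delta_\sigma,q)$ with $\supp q\subset\Sigma_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). Any Clausius-Duhem pair can be rescaled, by $(\eta,T)\mapsto(\alpha^{-1}\eta,\alpha T)$, so that $T=T^0$ on $\Sigma_0$. Its functional then vanishes at \eqref{eq:link}, and rescaling does not affect the vanishing. So \eqref{eq:link} is reversible by Theorem \ref{thm:rev}.

Assume (ii), and let $(\eta,T)$ be as in (i). By Remark \ref{rem:easy}, both $\eta(\sigma')-\eta(\sigma)$ and $\eta^0(\sigma')-\eta^0(\sigma)$ equal $\int_\Sigma dq/T^0$.
\end{proof}

In \cite{FL2}, condition (i) is imposed only on pairs with $T=T^0$ on \emph{all} of $\Sigma$. That weaker condition does not imply (ii).

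\begin{example}
Let $\Sigma=\{1,2,3\}$ and $\Sigma_0=\{1,2\}$. Let $\scrP$ be the linear span of $(0,\delta_1-\delta_2)$ and $(\delta_2-\delta_1,\delta_3)$. This is a Kelvin-Planck theory, and its Clausius-Duhem pairs are those with
\[
T(1)=T(2),\qquad \eta(2)-\eta(1)=1/T(3).
\]
All temperature scales are proportional on $\Sigma_0$, and a scale on $\Sigma$ determines $\eta$ on $\Sigma_0$ up to a constant. Yet every $(\delta_2-\delta_1,q)\in\Phat$ has $q(\{3\})=1$, so (ii) fails.
\end{example}

\section{Concluding Remarks: Existence vs.\ Uniqueness}\label{sec:concl}

The proofs of Theorems \ref{thm:temp} and \ref{thm:pair} rest on two facts from elementary analysis. A nonempty closed subset of $\R^n$ has a point of least norm, and a continuous function on a compact space attains its extreme values. They do not use the Hahn-Banach Theorem, the Banach-Alaoglu Theorem, the Riesz representation theorem, the identification of the dual of $\V$, or the compactness of a convex hull. The idea of separation remains, but only in $\R^n$.

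Feinberg and Lavine stress that existence and uniqueness make different demands on the processes of a theory. They also make different mathematical demands. Existence must produce a positive function where none was given, and for this the compactness of the probability measures is used below. Uniqueness starts from a positive function and has only to perturb it, as in \eqref{eq:perturb}. The results of \cite{FL2} on ``hotter than'' relations and on thermometers are not revisited here.

\appendix
\section{Existence of a Clausius-Duhem Pair}

Lemma \ref{lem:near} also yields the existence theorem of \cite{FL1}. The argument is that of \cite{FL1}, with the lemma replacing the Hahn-Banach Theorem. It uses one standard fact, a consequence of the Riesz and Banach-Alaoglu theorems \cite{Rud}: \emph{the set $\scrM_+^1(\Sigma)$ of regular Borel probability measures on a compact Hausdorff space is weak-star compact.}

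\begin{theorem}[Existence]\label{thm:exist}
A thermodynamical theory is a Kelvin-Planck theory if and only if it has a Clausius-Duhem pair.
\end{theorem}

\begin{proof}
Let $(\eta,T)$ be a Clausius-Duhem pair, and let $(0,\nu)\in\Phat$ with $\nu\in\scrM_+(\Sigma)$. Remark \ref{rem:easy} gives $\int_\Sigma d\nu/T\le0$, so $\nu=0$.

Conversely, in a Kelvin-Planck theory the compact convex set $C:=\{0\}\times\scrM_+^1(\Sigma)$ misses $\Phat$. The set $\Phat-C$ omits $0$, and it is closed, being the sum of a closed set and a compact set. Let $\ell_{f,g}$ be given by Lemma \ref{lem:near}. Then $g(\sigma)=-\ell_{f,g}(0,\delta_\sigma)\ge1$ for every $\sigma\in\Sigma$, so $(f,1/g)$ is a Clausius-Duhem pair.
\end{proof}

\end{document}
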